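# Absence of an out-of-phase gap in double-layer quantum Hall systems at total filling factor one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the intra-Landau-level out-of-phase excitations of a double layer at total filling factor one without making the single-mode approximation. For a class of interactions we prove an inequality between the counterflow conductivity and the interlayer tunneling correlation function. The class includes an interaction that differs from the Coulomb interaction only by terms exponentially small in $\ell^2/d^2$. If moving an electron between the layers costs a finite energy, the dipole oscillator strength must extend to zero frequency and the conductivity must exceed a universal multiple of $e^2/h$. These systems therefore have no gapped phase, not even a topologically ordered one, whether or not interlayer coherence develops. For the unmodified Coulomb interaction at small $d$ we prove the same alternative up to exponentially large system sizes.

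## I. Introduction

Two electron layers whose separation $d$ is comparable to the magnetic length $\ell$ show a quantum Hall effect at total filling factor $\nu_T=1$, together with a large zero-bias tunneling conductance and nearly lossless counterflow [1]. These observations are attributed to spontaneous interlayer coherence and to the gapless out-of-phase mode that accompanies it [2]. In this article we ask whether the out-of-phase spectrum has to be gapless. We assume neither coherence nor a trial wavefunction.

MacDonald and Zhang [3] showed that intra-Landau-level out-of-phase excitations carry a dipole oscillator strength fixed by the interlayer correlations. Using the single-mode approximation (SMA) [4], they concluded that these excitations are gapped in an incompressible state unless the layers are coherent. The SMA puts all the strength at one energy, and so gives only an upper bound on the threshold. The same is true of its recent refinements [5] and of exact sum-rule bounds [6].

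At $\nu_T=1$, Hartree-Fock and Chern-Simons theories find a gapless mode by starting from a coherent state [2]. As a recent study emphasizes [7], controlled results have been confined to $d=0$. Flux-insertion arguments [8] apply at $d>0$, but at rational layer filling they can be satisfied by a degenerate ground state with a gap above it. Weakly coupled layers with fillings $1/3$ and $2/3$ form such a state [9].

We show that the gapped possibility is excluded whenever the intralayer and interlayer interactions satisfy

$$|V^{LL}_q-V_c|\le V^{LR}_q\quad\text{for all }q,\tag{1}$$

for some constant $V_c$. Let $\nu$ be the filling factor of one layer. Let $\sigma(\omega)$ be the counterflow conductivity at imaginary frequency in units of $e^2/h$, and let $C(t)$ be the tunneling correlation function at imaginary time $t$. Both are defined in Section II. Our main result is that, for every system size and every $t>0$,

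$$\sin\pi\nu\;\le\;26\sqrt{\sigma(1/t)}+6\,C(t).\tag{2}$$

In a gapped phase both terms on the right would be small at long times. When interlayer correlations decay, Eq. (2) instead forces oscillator strength down to low frequency.

Several ingredients are borrowed. We use the particle-hole transformation of one layer [10], Lieb's reflection positivity in flavor space [11], and the magnetic translation algebra [12]. The auxiliary-field representation is of the kind used in sign-free Monte Carlo calculations [13], written in the trajectory form of Ref. [14]. The idea that a positive fermionic measure can forbid a gap is due to Vafa and Witten [15], and related obstructions to topological order appear in Ref. [16]. The new steps are a bound on the insertion of whole flux quanta in terms of linear response, and a determinant inequality that ties this bound to $C(t)$.

In Section II we define the exact distribution of the dipole oscillator strength. In Section III we prove Eq. (2). In Section IV we derive its consequences for the spectrum and apply it to Coulomb double layers. Section V is a summary.

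## II. Oscillator Strengths for Out-of-Phase Modes

We set $\hbar=\ell=1$ and measure energies in Coulomb units. The system is a square torus with $N$ flux quanta and $N$ spin-polarized electrons in the lowest Landau level, without tunneling. The left layer holds $n$ electrons, with $0<n<N$, and $\nu=n/N$. The wavevectors are $q=\kappa p$, with $p\in\mathbb Z^2$ and $\kappa^2=2\pi/N$.

The projected density of layer $X$ is $e^{-q^2/4}\rho_q(X)$, where $\rho_q(X)=\sum_{ij}(\tau_q)_{ij}c^\dagger_{iX}c_{jX}$ and [12]

$$\tau_q\tau_{q'}=e^{iq\wedge q'/2}\tau_{q+q'},\qquad \tau_q^\dagger=\tau_{-q}.\tag{3}$$

The $\tau_q$ span all $N\times N$ matrices, and each is either traceless or a multiple of the identity. The Hamiltonian is

$$H=\frac1{4\pi N}\sum_q e^{-q^2/2}\Big\{V^{LL}_q\big[\rho_q(L)\rho_{-q}(L)+\rho_q(R)\rho_{-q}(R)\big]+2V^{LR}_q\rho_q(L)\rho_{-q}(R)\Big\}.\tag{4}$$

The potentials are real and even. For $q\ne0$ they are $O(1+1/q)$ and $V^{LR}_q>0$. At $q=0$ they are finite and $V_0^{LR}\ge0$. We assume Eq. (1) only where we say so.

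The right layer contains $n$ holes. A state is therefore a matrix $W$ on the $n$-particle space of one layer, with rows labeling electrons and columns labeling holes. The inner product is $\operatorname{Tr}W^\dagger W'$, and the Halperin $(1,1,1)$ state is the identity matrix. In this language $\rho_q(L)$ acts as $W\to\rho_qW$, and $\rho_q(R)-\operatorname{Tr}\tau_q$ acts as $W\to-W\rho_q$. Up to an overall sign, the tunneling operator $S^+=\sum_ic^\dagger_{iL}c_{iR}$ acts as $W\to\sum_ic_i^\dagger Wc_i$, and its adjoint $S^-$ acts as $W\to\sum_ic_iWc_i^\dagger$.

Electrons in the same layer do not feel a contact potential. Subtracting $V_c$ from $V^{LL}_q$ therefore changes $H$ only by a term linear in the particle numbers. Dropping all such terms, we have $H=H(0)$, where

$$H(a)W=KW+WK-\sum_qv_q\,e^{iq\cdot a}\rho_qW\rho_q^\dagger,\qquad K=\tfrac12\sum_qu_q\,\rho_q^\dagger\rho_q,\tag{5}$$

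$$u_q=\frac{e^{-q^2/2}(V^{LL}_q-V_c)}{2\pi N},\qquad v_q=\frac{e^{-q^2/2}V^{LR}_q}{2\pi N}.$$

The vector $a$ displaces one layer relative to the other. This is equivalent to threading flux through the torus for one layer only, and a displacement $\kappa$ along an axis is one flux quantum. Equation (1) says that $|u_q|\le v_q$.

Lieb's argument [11] shows that the ground state is unique and positive definite. Since $H$ commutes with $W\to W^\dagger$, it suffices to consider Hermitian ground states. In the eigenbasis of such a $W$,

$$\operatorname{Tr}W\rho_qW\rho_q^\dagger=\sum_{ij}w_iw_j|(\rho_q)_{ij}|^2 .$$

Hence $|W|$ is also a ground state, and each of $|W|\pm W$ is a ground state or zero. If a ground state $W\ge0$ annihilates a vector $x$, the diagonal element of the eigenvalue equation at $x$ gives $W\rho_q^\dagger x=0$ for all $q\ne0$. One-body operators act irreducibly, so $W$ has no kernel. Every Hermitian ground state is thus definite, and two definite matrices cannot be orthogonal.

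From now on $W>0$ is the normalized ground state and $E=E_n$ is its energy. The excitation energies at fixed $n$ are $\epsilon_m>0$.

Let $J_i=\partial H/\partial a_i$ and $Q_{ij}=\partial^2H/\partial a_i\partial a_j$ at $a=0$. Kohn's Drude tensor [17] is

$$D_{ij}=\langle Q_{ij}\rangle-\sum_m\frac{2\operatorname{Re}J_i^{0m}J_j^{m0}}{\epsilon_m},\tag{6}$$

and we show below that $D\ge0$. The distribution of dipole oscillator strength is the positive measure

$$f=\frac1{2N}\Big[\operatorname{tr}D\;\delta_0+\sum_m\frac{2\sum_i|J_i^{m0}|^2}{\epsilon_m}\,\delta_{\epsilon_m}\Big],\tag{7}$$

with total weight

$$f_0=\frac{\operatorname{tr}\langle Q\rangle}{2N}=\frac1{2N}\sum_qq^2v_q\operatorname{Tr}W\rho_qW\rho_q^\dagger .\tag{8}$$

The quantity $Nk^2f_0$ is the dipole part of the out-of-phase oscillator strength found in Ref. [3]. The SMA concentrates it at one energy, whereas Eq. (7) is its exact distribution for a uniform field.

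The weight $f_0$ is bounded uniformly in $N$. Indeed, the Schwarz inequality gives $\operatorname{Tr}W\rho_qW\rho_q^\dagger\le\langle\rho_q^\dagger\rho_q\rangle$, and $q^2V^{LR}_q=O(1+q^2)$. Hence $Nf_0$ is at most a constant times $\int d^2x\,\langle\hat n^2+|\nabla\hat n|^2\rangle$. Here $\hat n(x)$ is the projected density of one layer, and both $\hat n$ and $\nabla\hat n$ have norms bounded independently of $N$.

The longitudinal conductivity at imaginary frequency, in units of $e^2/h$ and averaged over the two axes, is

$$\sigma(\omega)=\int\frac{\omega}{\omega^2+\epsilon^2}\,f(d\epsilon).\tag{9}$$

Only relative displacements of the layers cost energy, so this is purely a counterflow response.

Interlayer coherence is measured by

$$C_\pm(t)=\langle S^\mp e^{-t(H-E)}S^\pm\rangle,\qquad C(t)=\sqrt{C_+(t)\,C_-(t)}.\tag{10}$$

Let $\Delta=\frac12(E_{n+1}+E_{n-1})-E_n$ be the gap for interlayer charge transfer. Since $\|S^\pm\|\le N$,

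$$C(t)\le N^2e^{-t\Delta}.\tag{11}$$

The terms dropped from Eq. (5) affect neither $C$ nor $\Delta$.

## III. Bounds on Flux-Insertion Amplitudes

We write the evolution as an average over auxiliary fields and compare amplitudes in which flux quanta are inserted in different orders. A small conductivity makes these amplitudes differ only by a fixed phase. A small $C(t)$ makes them factorize. The two properties turn out to be incompatible.

Let $\tilde u_q$ be the point of $[-v_q,v_q]$ nearest to $u_q$, so that $\tilde u_q=u_q$ under Eq. (1). Take two independent families of Brownian motions $B_q(s)$ and $B'_q(s)$. Within each family $B_{-q}=\bar B_q$ and $|dB_q|^2=ds$, and the members are otherwise independent. Put

$$\xi_q=\sqrt{(v_q-\tilde u_q)/2}\;B_q+i\sqrt{(v_q+\tilde u_q)/2}\;B'_q .$$

The only nonzero covariances are $d\xi_q\,d\bar\xi_q=v_q\,ds$ and $d\xi_q\,d\xi_{-q}=-\tilde u_q\,ds$. For a path $a(s)$, define a propagator on the Fock space of one layer by the Itô equation

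$$d\Gamma^a=\Big[\sum_qe^{iq\cdot a(s)}\rho_q\,d\xi_q-(K-E/2)\,ds\Big]\Gamma^a .\tag{12}$$

Itô's rule gives, for any matrix $Z$ in any particle-number sector,

$$\mathbb E\big[\Gamma^aZ\,\Gamma^{a'\dagger}\big]=\mathcal T\exp\Big(-\!\int[H(a-a')-E]\,ds\Big)Z .\tag{13}$$

Write the ground state as a finite sum $W=\sum_l|\phi_l\rangle\langle\phi_l|$. For a quantity $x$ that depends on the noise and on two labels $l,l'$, define $\|x\|_1=\sum_{ll'}\mathbb E|x|$ and $\|x\|_2^2=\sum_{ll'}\mathbb E|x|^2$.

Consider first the amplitudes $x_a=\langle\phi_{l'}|\Gamma^a(3t,0)|\phi_l\rangle$. By Eq. (13) their inner products are

$$\sum_{ll'}\mathbb E\,x_a\bar x_{a'}=F[a-a'],\qquad F[b]=\Big\langle\mathcal T\exp\Big(-\!\int_0^{3t}[H(b)-E]\,ds\Big)\Big\rangle .\tag{14}$$

Thus $F[\lambda b]$ is a smooth positive-definite function of $\lambda$, equal to one at $\lambda=0$. By Bochner's theorem it is the characteristic function of a probability distribution.

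This has two consequences. Its first derivative at zero is imaginary, so $\langle J_i\rangle=0$. Also, the inequality $1-\cos y\le y^2/2$ gives, with $b=a-a'$,

$$\|x_a-x_{a'}\|_2^2=2-2\operatorname{Re}F[b]\le-\partial_\lambda^2F[\lambda b]\big|_{\lambda=0}.\tag{15}$$

Linear response therefore controls displacements of any size.

The right side of Eq. (15) is real. Second-order perturbation theory expresses it as $\int\frac{d\omega}{2\pi}\,\bar b_i(\omega)\mathcal K_{ij}(\omega)b_j(\omega)$, where

$$\mathcal K_{ij}(\omega)=D_{ij}+\sum_m\frac{2\operatorname{Re}J_i^{0m}J_j^{m0}}{\epsilon_m}\,\frac{\omega^2}{\omega^2+\epsilon_m^2}.\tag{16}$$

This form is nonnegative for all $b$ and $t$, and slowly varying paths give $D\ge0$. The matrix $\mathcal K(\omega)$ is then nonnegative and bounded by its trace. From Eqs. (7) and (9),

$$\operatorname{tr}\mathcal K(\omega)=2N|\omega|\,\sigma(|\omega|)\le\frac{2N}{t}\,\sigma(1/t)\,(1+\omega^2t^2).$$

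For a continuous, piecewise linear $b$ that vanishes at both ends, we obtain

$$\|x_a-x_{a'}\|_2^2\le\frac{2N}{t}\,\sigma(1/t)\int_0^{3t}\big(|b|^2+t^2|\dot b|^2\big)\,ds .\tag{17}$$

We now insert whole flux quanta. For $p\in\mathbb Z^2$, let $U_p$ be the many-particle operator that applies $\tau_{\kappa p}$ to every electron, and let $a_p=\kappa\,\hat z\times p$. Equation (3) gives, in the $n$-particle sector,

$$U_pU_{p'}=e^{i\pi\nu\,p\wedge p'}U_{p+p'},\qquad U_p\Gamma^aU_p^\dagger=\Gamma^{a+a_p},\qquad U_pWU_p^\dagger=W.\tag{18}$$

The last relation follows from the uniqueness and positivity of $W$.

Define $X_p=U_p^\dagger\Gamma^a(t,0)$, where $a$ rises linearly from $0$ to $a_p$. Define $Y_p$ in the same way on the interval $[2t,3t]$, and let $\Gamma=\Gamma^0(2t,t)$. These three factors involve independent noise. By Eqs. (13) and (18),

$$\mathbb E\,X_pWX_p^\dagger=\mathbb E\,Y_p^\dagger WY_p=W.\tag{19}$$

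The amplitudes of interest are

$$\alpha(p,p')=\langle\phi_{l'}|Y_{p'}\Gamma X_p|\phi_l\rangle
=e^{-i\pi\nu\,p\wedge p'}\langle\phi_{l'}|U_{p+p'}^\dagger\Gamma^{a}(3t,0)|\phi_l\rangle .\tag{20}$$

In the last expression the path moves from $0$ to $a_p$, waits for a time $t$, and then moves to $a_{p+p'}$. Each amplitude has $\|\alpha\|_2=1$.

If $p+p'=r+r'$, the two paths differ by a trapezoid of height $\kappa|p-r|$. The integral in Eq. (17) is then $\frac{11}{3}t\kappa^2|p-r|^2$. The common factor $U^\dagger_{p+p'}$ does not change the inner products, because it leaves $W$ invariant. Therefore

$$\big\|e^{i\pi\nu p\wedge p'}\alpha(p,p')-e^{i\pi\nu r\wedge r'}\alpha(r,r')\big\|_2\le\delta\,|p-r|,\qquad\delta^2=\frac{44\pi}{3}\sigma(1/t).\tag{21}$$

We measure the failure of the two insertions to factorize by

$$\eta=\sup_{p,p',r,r'}\big\|\alpha(p,p')\alpha(r,r')-\alpha(p,r')\alpha(r,p')\big\|_1 .\tag{22}$$

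Let $\alpha_0=\alpha(0,0)$, and let $p$ and $p'$ be perpendicular unit vectors. In the 1-norm, $\alpha(p,p')\alpha_0$ lies within $\eta$ of $\alpha(p,0)\alpha(0,p')$, and $\alpha(p',p)\alpha_0$ lies within $\eta$ of $\alpha(0,p)\alpha(p',0)$. By Eq. (21) and the Schwarz inequality, these two products differ by at most $2\delta$.

On the other hand, Eq. (21) shows that $\alpha(p',p)$ lies within $\sqrt2\,\delta$ of $e^{\pm2\pi i\nu}\alpha(p,p')$ in the 2-norm. Combining these statements,

$$2\sin\pi\nu\;\|\alpha_0\,\alpha(p,p')\|_1\le(2+\sqrt2)\,\delta+2\eta .\tag{23}$$

We also need a lower bound on this overlap. Put $\alpha_+=\alpha(\hat x,\hat y)$ and $\alpha_-=\alpha(-\hat y,-\hat x)$. Their product is within $\eta$ of $\alpha(\hat x,-\hat x)\alpha(-\hat y,\hat y)$, which by Eq. (21) is within $2\delta$ of $\alpha_0^2$.

Nonnegative numbers satisfy $x^2\le\frac12x(y+z)+|x^2-yz|$. This is checked by treating $x^2\le yz$ and $x^2>yz$ separately and using $\sqrt{yz}\le\frac12(y+z)$. Applying it to $|\alpha_0|$, $|\alpha_+|$, $|\alpha_-|$ gives

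$$1\le\tfrac12\big(\|\alpha_0\alpha_+\|_1+\|\alpha_0\alpha_-\|_1\big)+2\delta+\eta .$$

Multiplying by $\sin\pi\nu\le1$ and using Eq. (23), we find

$$\sin\pi\nu\le\big(3+1/\sqrt2\big)\delta+2\eta\le26\sqrt{\sigma(1/t)}+2\eta .\tag{24}$$

Up to this point we have not used Eq. (1).

We now assume Eq. (1) and show that $\eta\le3C(t)$. When $\tilde u=u$, the term $-K\,ds$ in Eq. (12) is exactly the Itô correction. The Stratonovich form of that equation then contains only one-body operators. Hence $\Gamma^a$ is a scalar times the second quantization of an invertible $N\times N$ matrix, and it maps Slater determinants to Slater determinants.

Moreover, $e^{-\beta(H-E)}\mathbb 1$ tends to $(\operatorname{Tr}W)\,W$ as $\beta\to\infty$. By Eq. (13) this matrix lies, for every $\beta$, in the convex cone generated by projectors onto Slater determinants. That cone is closed and finite dimensional. We may therefore take all the $\phi_l$ to be unnormalized Slater determinants.

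For any four Slater determinants $\phi,\phi',\chi,\chi'$, define

$$P_+(\chi,\phi)^2=\sum_{ij}|\langle\chi|c_i\Gamma c_j^\dagger|\phi\rangle|^2,\qquad P_-(\chi,\phi)^2=\sum_{ij}|\langle\chi|c_j^\dagger\Gamma c_i|\phi\rangle|^2 .$$

Put $x=\langle\chi|\Gamma|\phi\rangle$, $x'=\langle\chi'|\Gamma|\phi'\rangle$, $y=\langle\chi|\Gamma|\phi'\rangle$ and $y'=\langle\chi'|\Gamma|\phi\rangle$. We claim that

$$|xx'-yy'|\le\tfrac32\big[P_+(\chi,\phi)P_-(\chi',\phi')+P_+(\chi,\phi')P_-(\chi',\phi)\big].\tag{25}$$

Both sides are quadratic in $\Gamma$, so we may drop the scalar factor. Let $M$ be the one-body matrix of $\Gamma$, and represent each determinant by its $N\times n$ matrix of orbitals, so that $x=\det(\chi^\dagger M\phi)$. If $xx'\ne0$, the formula for a bordered determinant and Wick's theorem give

$$\langle\chi|c_i\Gamma c_j^\dagger|\phi\rangle=x\,G_{ij},\qquad G=M-M\phi(\chi^\dagger M\phi)^{-1}\chi^\dagger M,$$

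$$\langle\chi'|c_j^\dagger\Gamma c_i|\phi'\rangle=x'G'_{ij},\qquad G'=\phi'(\chi'^\dagger M\phi')^{-1}\chi'^\dagger .$$

Cyclically permuting the factors inside the determinant,

$$\det(1-GG')=\det\big[1-(\chi'^\dagger M\phi')^{-1}\chi'^\dagger G\phi'\big]=\frac{yy'}{xx'} .\tag{26}$$

The trace norm of $GG'$ is at most $z=P_+(\chi,\phi)P_-(\chi',\phi')/|xx'|$. Hence $|xx'-yy'|\le|xx'|(e^z-1)$. Set $z=\infty$ if $xx'=0$, and define $z'$ in the same way with $\phi$ and $\phi'$ exchanged.

If $z\le\ln2$, then $e^z-1\le z/\ln2$, and Eq. (25) follows because $1/\ln2<3/2$. The same holds if $z'\le\ln2$. If both exceed $\ln2$, the definitions of $z$ and $z'$ bound $|xx'|$ and $|yy'|$ separately by the two terms of Eq. (25). This proves the claim.

Apply Eq. (25) with $\phi=X_p\phi_l$, $\phi'=X_r\phi_l$, $\chi=Y_{p'}^\dagger\phi_{l'}$ and $\chi'=Y_{r'}^\dagger\phi_{l'}$. Independence of the three intervals and Eq. (19) give

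$$\|P_+\|_2^2=\mathbb E\operatorname{Tr}\Big[\Big(\sum_ic_i^\dagger Wc_i\Big)\Gamma\Big(\sum_jc_j^\dagger Wc_j\Big)\Gamma^\dagger\Big]=C_+(t),$$

and likewise $\|P_-\|_2^2=C_-(t)$. The Schwarz inequality then gives $\eta\le3C(t)$. Together with Eq. (24), this proves Eq. (2).

## IV. Results and Discussion

We first assume Eq. (1) and put $\sigma_0=(\sin\pi\nu/52)^2$. If $\Delta>0$, Eqs. (2) and (11) give

$$\sigma(\omega)\ge\sigma_0\qquad\text{for}\qquad0<\omega\le\frac{\Delta}{\ln(12N^2/\sin\pi\nu)} .\tag{27}$$

The constant $\sigma_0$ does not depend on the interaction or on the size of the system.

Equation (9) implies $\sigma(\omega)\le f([0,\Omega])/\omega+\omega f_0/\Omega^2$ for any $\Omega>0$. For $\omega$ in the range of Eq. (27) it follows that

$$f([0,\Omega])\ge\tfrac12\sigma_0\,\omega,\qquad\Omega=\sqrt{2f_0\,\omega/\sigma_0}.\tag{28}$$

For example, take $\omega=N^{-1/2}$ with $\nu$ bounded away from $0$ and $1$. Then either $\Delta=O(N^{-1/2}\ln N)$, or an oscillator strength at least of order $N^{-1/2}$ lies at energies $O(N^{-1/4})$.

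This excludes a gapped phase in the usual sense for a torus [18], with any ground-state degeneracy. Call the system gapped if there are a constant $\gamma>0$ and a width $w_N>0$, vanishing faster than every power of $N$, with two properties:

1. The charge-transfer gap satisfies $\Delta\ge\gamma$.
2. For every $a$, the operator $H(a)$ has no eigenvalue in $(E+w_N,E+\gamma)$.

Suppose both hold. Let $\Pi_a$ project onto the levels of $H(a)$ below $E+\gamma$. Take a small $a$ along one axis, let $J$ and $Q$ be the corresponding components, and put

$$\Phi=W-a\,(H-E)^{-1}(1-\Pi_0)JW .$$

In the following estimates the implied constants are polynomial in $N$. We have $[H(a)-E]\Phi=a\,\Pi_0JW+O(a^2)$, and the gap gives $\|(1-\Pi_a)\Pi_0\|=O(a)$. Hence $\langle\Phi|H(a)-E|\Phi\rangle\le w_N\|\Phi\|^2+O(a^4)$. Direct expansion of the same quantity gives

$$\frac{a^2}{2}\Big[\langle Q\rangle-\sum_{\epsilon_m\ge\gamma}\frac{2|J^{m0}|^2}{\epsilon_m}\Big]+O(a^3).$$

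Summed over the two axes, the bracket is $2Nf([0,\gamma))$. Choosing $a=w_N^{1/3}$ shows that $f([0,\gamma))$ vanishes faster than every power of $N$. Then $\sigma(1/N)\to0$, while $C(N)\to0$ by Eq. (11). This contradicts Eq. (2). The gapped alternative in the criterion of Ref. [3] is therefore never realized in these systems.

Some condition like Eq. (1) is needed. Decoupled layers have $\sigma=0$, and they violate Eq. (2) whenever a single layer is incompressible at filling $\nu$. The factor $\sin\pi\nu$ correctly vanishes when one layer is full and the other empty.

We turn to Coulomb double layers, for which $V^{LL}_q=2\pi/q$ and $V^{LR}_q=2\pi e^{-qd}/q$. At $q=0$ the capacitance energy fixes $V_0^{LL}-V_0^{LR}=2\pi d$. With $V_c=2\pi d$, Eq. (1) becomes $|1-qd|\le e^{-qd}$. This holds for $qd\le x_0$, where $x_0=1.278\ldots$ solves $x_0=1+e^{-x_0}$. Consequently

$$V_q^{LR}=\frac{2\pi}{q}\max\big(e^{-qd},\,qd-1\big)\tag{29}$$

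satisfies Eq. (1) for every $d$.

This potential differs from the Coulomb form only for $q>x_0/d$, and there by less than $2\pi d$. The Haldane pseudopotentials are $V_m=\int_0^\infty\frac{q\,dq}{2\pi}V_qL_m(q^2)e^{-q^2}$, and $|L_m(x)|\le e^{x/2}$. Each of them therefore changes by at most $d\,e^{-0.81/d^2}$. Equation (29) thus agrees with the Coulomb model to all orders in $d/\ell$, and our conclusions hold for it at fixed $d>0$ as $N\to\infty$.

A second example is the Coulomb interaction with its $m=0$ interlayer pseudopotential increased by at least $d/4$. It satisfies Eq. (1) with $V_c=\pi d$. The added term is invariant under pseudospin rotations, so the anisotropic part of the interaction is unchanged.

The unmodified Coulomb interaction violates Eq. (1) at large $q$, but Eq. (24) still applies. Let $\tilde K$ be defined like $K$ with $\tilde u$ in place of $u$, and let $\zeta=\|K-\tilde K\|$ on the Fock space. Replace $K$ by $\tilde K$ in the middle propagator only, obtaining $\tilde\Gamma$ and amplitudes $\tilde\alpha$.

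By Eqs. (13) and (19), $\|\tilde\alpha\|_2^2$ is the ground-state expectation of $e^{-t(H'-E)}$ for a Hermitian $H'$ with $\|H'-H\|\le2\zeta$. It is therefore at most $e^{2\zeta t}$. The inner product of $\alpha$ and $\tilde\alpha$ has the same form with $\|H'-H\|\le\zeta$, so Jensen's inequality makes it at least $e^{-\zeta t}$. For $\zeta t\le0.1$ we get $\|\alpha-\tilde\alpha\|_2^2\le5\zeta t$. Replacing $\alpha$ by $\tilde\alpha$ then changes $\eta$ by at most $10\sqrt{\zeta t}$.

The operator $\tilde\Gamma$ is a scalar times a second-quantized one-body matrix. The product of its two largest singular values in the $n$-particle sector is therefore $\|\tilde\Gamma_{n+1}\|\,\|\tilde\Gamma_{n-1}\|$. For arbitrary vectors, which need not be Slater determinants, this gives

$$|xx'-yy'|\le\|\tilde\Gamma_{n+1}\|\,\|\tilde\Gamma_{n-1}\|\,\|\phi\|\,\|\phi'\|\,\|\chi\|\,\|\chi'\| .$$

Equation (13) gives $\mathbb E\operatorname{Tr}\tilde\Gamma_m\tilde\Gamma_m^\dagger\le2^Ne^{-t(E_m-E-2\zeta)}$. By Eq. (19), the product of the four vector norms has 1-norm at most $(\operatorname{Tr}W)^2\le2^N$. Inserting these estimates in Eq. (24), we obtain, without assuming Eq. (1),

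$$\sin\pi\nu\le26\sqrt{\sigma(1/t)}+3\cdot4^Ne^{-t\Delta}+20\sqrt{\zeta t}.\tag{30}$$

For $\zeta t>0.1$ this inequality is trivially true.

For the Coulomb interaction, $|u_q-\tilde u_q|$ vanishes for $q\le x_0/d$ and is at most $(d/N)e^{-q^2/2}$ elsewhere. Since $\|\rho_q\|\le N$, we have $\zeta\le c\,dN^2e^{-0.8/d^2}$ with an absolute constant $c$.

Now take $t=N^2$, and keep $\nu$ bounded away from $0$ and $1$. For sufficiently small $d$, and for all $N$ between a fixed constant and $e^{0.2/d^2}$, Eq. (30) gives

$$\Delta<2/N\qquad\text{or}\qquad\sigma(N^{-2})\ge\sigma_0 .\tag{31}$$

A gapped phase of the exact Coulomb model at small $d$, if one existed, could therefore show its gap only in exponentially large samples.

The Hartree-Fock and Chern-Simons theories [2] predict more than we have proved, namely long-range order and a linearly dispersing mode. Equation (2) is consistent with that picture but does not establish it. Its first term includes the Drude weight and could also be supplied by a sliding crystal. Its second term can be of order one without long-range order. Conversely, Eq. (2) requires no reference state. For interactions obeying Eq. (1), it remains valid when the coherent mean-field solution is unstable.

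## V. Summary

We have replaced the single-mode criterion for the out-of-phase gap at $\nu_T=1$ by an exact inequality. For interactions obeying Eq. (1), either the interlayer tunneling correlations persist, or the counterflow conductivity is at least $(\sin\pi\nu/52)^2\,e^2/h$ and the dipole oscillator strength reaches low frequencies. No gapped phase, topologically ordered or otherwise, exists at any partial filling of the layers.

The class contains a model that agrees with the Coulomb double layer to all orders in $d/\ell$. For the Coulomb interaction itself, we have proved that the torus ground state at fixed layer populations is unique for every $d$. We have proved the alternative in Eq. (31) only for small $d$ and up to $e^{0.2\ell^2/d^2}$ flux quanta. Removing this size restriction, and proving long-range order at $d>0$, remain open.
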